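# Stochastic flows under the Osgood condition and the critical Hölder exponent 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a stochastic differential equation whose coefficients satisfy an Osgood condition generates a flow of homeomorphisms of $\mathbb R^d$, provided that $d=1$ or that the diffusion coefficient is Hölder continuous of some order greater than $1/2$. This removes both the logarithmic modulus and the compact support from a theorem of Fang and Zhang. Neither the Osgood condition nor the Hölder condition can be weakened. In particular, for $d\ge2$ the Watanabe–Yamada condition for pathwise uniqueness does not give a version which is continuous in the initial value.

## 0. Introduction

Consider on $\mathbb R^d$ the Itô equation
$$dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt,\qquad X_0=x,\tag{0.1}$$
where $W$ is an $m$-dimensional Brownian motion and $\sigma,b$ are continuous. For Lipschitz coefficients the solutions form a flow of homeomorphisms [Ku]. Fang and Zhang [FZ] studied coefficients such that, for small $|x-y|$,
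$$\|\sigma(x)-\sigma(y)\|^2\le C|x-y|^2r(|x-y|^2),\qquad |b(x)-b(y)|\le C|x-y|\,r(|x-y|^2).\tag{FZ}$$
Here $r>0$ is of class $C^1$, $r(s)\to\infty$ and $sr'(s)/r(s)\to0$ as $s\to0$, and $\int_0 ds/(sr(s))=\infty$. They showed that two distinct solutions never meet. They obtained a continuous version only for $r(s)=\log\frac1s$, and homeomorphisms only if, in addition, the coefficients have compact support. Their Remark 2.4 explains why Kolmogorov's criterion fails for $r(s)=\log\frac1s\log\log\frac1s$.

Flows of homeomorphisms for logarithmic moduli were also constructed in [RZ] and [Zh]. Local Lipschitz constants of logarithmic growth were treated in [Li] and [FIZ], and the two logarithms were combined in [BHO]. Continuous semiflows under one-sided Lipschitz or Lyapunov conditions, which we do not consider, appear in [CHJ] and [SS]. For $d=1$ the order of the line gives more, see [YO]. For $d\ge2$ and possibly degenerate noise, we know of no flow theorem for moduli beyond the logarithmic one.

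Let $B_R$ be the closed ball of radius $R$ and $\|\cdot\|$ the Hilbert–Schmidt norm. We use two hypotheses. The form of the first is borrowed from [BHO], where $\kappa(R)=C\log R$.

**(O)** There is a nondecreasing function $\kappa(R)\ge\log_2R$ with $\int_2^\infty \frac{dR}{R\kappa(R)}=\infty$ such that, for $R\ge2$ and $x,y\in B_R$,
$$\|\sigma(x)-\sigma(y)\|\le\sqrt{\kappa(R)}\Big(|x-y|+\frac1R\Big),\qquad |b(x)-b(y)|\le\kappa(R)\Big(|x-y|+\frac1R\Big).\tag{0.2}$$

**(H)** There are $\alpha\in\,]\frac12,1]$ and $p\ge2$ such that $\|\sigma(x)-\sigma(y)\|\le(R\kappa(R))^p|x-y|^\alpha$ for $R\ge2$ and $x,y\in B_R$.

Every pair of coefficients satisfying (FZ) satisfies (O) and (H), see Remark 1.3.

Section 1 derives uniqueness and non contact from (O). Section 2 contains the main estimate, which holds for all solutions simultaneously. In Section 3 we prove that **(O) and (H), or (O) alone if $d=1$, give a flow of homeomorphisms of $\mathbb R^d$**, with a modulus of continuity of the same form as for ordinary differential equations. Section 4 shows that this is optimal. The integral in (O) must diverge, and for $d\ge2$ **a modulus of continuity for $\sigma$ can replace (H) if and only if it is $O(s^\alpha)$ for some $\alpha>1/2$**. We also give a driftless equation which satisfies the condition of Watanabe and Yamada [WY] and has no continuous version. These last two constructions use four Brownian motions; we do not treat $m\le3$.

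In Section 2 an arbitrary solution is compared with solutions started from a grid, and the errors are summed telescopically. This idea comes from work on path-by-path uniqueness [Da], [Sh]. In Section 4 we repeatedly keep the better of two nearby points of a moving connected set, a device from [CSS]. Counterexamples to strong completeness based on exceptional initial points were given in [LS].

## 1. Uniqueness and non contact

Put
$$R_k=2^{2^k},\qquad \ell_k=\frac{2^k}{\kappa(R_k)}\le1,\qquad \Psi(R)=\int_2^R\frac{dv}{v\kappa(v)}.$$
Then
$$\Psi(R_{k+1})-\Psi(R_k)\le\ell_k,\qquad\text{hence}\qquad\sum_k\ell_k=\infty.\tag{1.1}$$
We write $[z]_\varepsilon=(|z|^2+\varepsilon^2)^{1/2}$. If $M$ is a continuous local martingale in $\mathbb R^d$ with $M_0=0$, whose coordinates have brackets at most $v$, the exponential inequality gives
$$P(\sup|M|\ge a)\le2d\exp(-a^2/2dv).\tag{1.2}$$

**Lemma 1.1.** *Let $dD=H\,dW+G\,dt$, and suppose that $\|H\|^2\le\lambda[D]_\varepsilon^2$ and $|G|\le\lambda[D]_\varepsilon$ between the stopping times $S$ and $S'$. If $a\ge4\lambda\tau$, then*
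$$P\Big(\sup_{S\le t\le(S+\tau)\wedge S'}\Big|\log\frac{[D_t]_\varepsilon}{[D_S]_\varepsilon}\Big|\ge a\Big)\le2\exp\Big(-\frac{a^2}{8\lambda\tau}\Big).$$

**Proof.** By Itô's formula,
$$d\log[D]_\varepsilon=\frac{\langle D,H\,dW\rangle}{[D]_\varepsilon^2}+\Big(\frac{\langle D,G\rangle+\frac12\|H\|^2}{[D]_\varepsilon^2}-\frac{|H^*D|^2}{[D]_\varepsilon^4}\Big)dt.$$
The drift is at most $2\lambda$ in absolute value, and the bracket grows at rate at most $\lambda$. Apply (1.2) with $a/2$. ∎

Under (O), the lemma applies with $\lambda=2\kappa(R)$ and $\varepsilon=1/R$ to the difference of two solutions staying in $B_R$. For large $R$ we have $\|\sigma(x)\|\le\sqrt{\kappa(R)}(|x|+1)$ and $|b(x)|\le\kappa(R)(|x|+1)$ on $B_R$. So it also applies to a single solution, with the same $\lambda$ and $\varepsilon=1$.

**Theorem 1.2.** *Under (O), equation (0.1) has a pathwise unique strong solution, which does not explode. Two solutions with different initial values almost surely never meet.*

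**Proof.** A weak solution exists up to its explosion time [IW, Ch. IV]. Let $D$ be the difference of two solutions. Consider three sequences of stopping times $S_k$: the first time when $|X|\ge R_k$; if $D_0=0$, the first time when $|D|\ge1/R_k$; if $D_0\neq0$, the first time when $|D|\le1/R_k$. In the last two cases we stop when one of the solutions leaves a fixed ball.

For large $k$, the quantity $[X]_1$, respectively $[D]_{1/R_k}$, changes between $S_{k-1}$ and $S_k$ by a factor at least $R_{k-1}/\sqrt2\ge\exp(2^k/4)$. Take $\lambda=2\kappa(R_k)$, $\tau=\ell_k/32$ and $a=2^k/4$ in Lemma 1.1. The passage is completed within time $\ell_k/32$ with probability at most $2\exp(-2^k/8)$. By the Borel–Cantelli lemma and (1.1), the monotone sequence $S_k$ cannot converge in finite time. This excludes explosion, separation and contact respectively. Weak existence and pathwise uniqueness give a strong solution by the Yamada–Watanabe theorem [IW, Ch. IV]. ∎

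**Remark 1.3.** The requirement $\kappa\ge\log_2$ costs nothing. Indeed, the integral in (O) diverges exactly when $\sum\ell_k$ does, and replacing $\kappa$ by $\kappa\vee\log_2$ replaces $\ell_k$ by $\ell_k\wedge1$.

Condition (H) follows from (O) if $\kappa(R)=O(R^\theta)$ with $0<\theta<1$. To see this, use (0.2) with radius $R\vee|x-y|^{-1}$ and take $\alpha=1-\theta/2$.

Under (FZ), the functions $sr(s^2)$ and $s^2r(s^2)$ increase on some interval $]0,s_0]$, and $r(s)=O(s^{-\eta})$ for every $\eta>0$. Cutting $[x,y]$ into at most $1+|x-y|/s$ pieces of length at most $s$ gives (0.2) with $\kappa(R)=C\inf\{r(s^2):s\le s_0\wedge R^{-1}\}$. Thus (O) and (H) hold.

They also hold when $\mathrm{Lip}(\sigma|_{B_R})^2+\mathrm{Lip}(b|_{B_R})\le\kappa(R)$ with $\kappa$ as in (O), for instance $\kappa(R)\sim C\log R\log\log R$.

## 2. Simultaneous control of all solutions

Define
$$N(x,y)=\max\{2,\ |x|,\ |y|,\ |x-y|^{-1}\}.$$
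This quantity is large when the two points are close or when one of them is far away.

**Theorem 2.1.** *Assume (O), and assume that $d=1$ or that (H) holds. Let $T\in\mathbb N$, and let $\mathcal X$ be a countable family of solutions of (0.1) with distinct initial values. There are a constant $C=C(d,\alpha,p)$ and an almost surely finite random integer $k_0$ such that, for all $X\ne Y$ in $\mathcal X$ and all $s,t\in[0,T]$, the process $N_t=N(X_t,Y_t)$ satisfies*
$$|\Psi(N_t)-\Psi(N_s)|\le C(1+|t-s|)+k_0\,\mathbf 1_{\{N_s\wedge N_t\le R_{k_0}\}}.\tag{2.1}$$

We first fix the notation. Under (H) put $\delta=(2\alpha-1)/8$; otherwise put $\delta=1/8$ and $p=2$. Let $j$ be the least integer with $2^{-j}\le\delta/4p$. Call $k$ *good* if $\kappa(R_{k+1})\le4^k$. Then
$$\sum_{k\text{ not good}}\ell_{k+1}\le4.\tag{2.2}$$
In the three lemmas below, $k$ is good and exceeds a deterministic bound depending on $T$ and on the coefficients. We set
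$$n=2^k,\quad h_\nu=2^{-\nu},\quad h=h_n,\quad R=R_{k-j}=h^{-2^{-j}},\quad A=R^{2p},\quad\tau=c\,\ell_{k+1},$$
where $c\in\,]0,1]$ will be chosen in Lemma 2.2. Note that
$$\kappa(h^{-2})\le n^2\le R\le h^{-\delta/8},\qquad A\le h^{-\delta/2}.$$

Let $\bar\sigma,\bar b$ be $\sigma,b$ composed with the nearest point projection onto $B_R$. These truncated coefficients satisfy (O), and they satisfy (0.2) with radius $h^{-2}$ for all $x,y\in\mathbb R^d$. They are bounded by $A$. Under (H), $\bar\sigma$ is $\alpha$-Hölder with constant $A$. For a process $Z$ write $M^Z_{s,t}=\int_s^t\bar\sigma(Z)\,dW$.

A *$\nu$-time* is an element of $h_\nu\mathbb N\cap[0,T]$. For $\nu\ge n$, let $\mathcal L_\nu$ be the set of solutions of the truncated equation started at a $\nu$-time from a point of $h_\nu^2\mathbb Z^d\cap B_{2R}$. Then $\mathcal L_\nu\subset\mathcal L_{\nu+1}$ and $\#\mathcal L_\nu\le2^{(3d+2)\nu}$.

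**Lemma 2.2.** *One can choose $c=c(d,j)$ so that, almost surely, the following holds for all good $k$ beyond some random $k_0$. Let $\nu\ge n$, let $s$ be a $\nu$-time, and let $Z,Z'\in\mathcal L_\nu$ start no later than $s$.*

*(a) $|Z_t-Z_s|\le h_\nu^{1/4}$ for $t\in[s,s+h_\nu]$.*

*(b) Under (H), if $|Z_s-Z'_s|\le\frac12h_\nu^{1-\delta}$, then $|M^Z_{s,t}-M^{Z'}_{s,t}|\le h_\nu^{1+\delta}$ for $t\in[s,s+h_\nu]$.*

*(c) If $\nu=n$, then on $[s,s+\tau]$ the quantities $[Z_t-Z'_t]_{h^2}$ and $[Z_t]_1$ stay within a factor $R^{1/8}$ of their values at time $s$.*

**Proof.** There are at most $2^{(6d+6)\nu}$ triples $(Z,Z',s)$. Fix one.

(a) The drift contributes at most $Ah_\nu\le\frac12h_\nu^{1/4}$, and the brackets are at most $A^2h_\nu\le h_\nu^{7/8}$. By (1.2), (a) fails with probability at most $2d\exp(-h_\nu^{-3/8}/8d)$.

(b) Stop when $|Z-Z'|$ reaches $h_\nu^{1-\delta}$. The brackets of the stopped martingale $M^Z-M^{Z'}$ are at most $A^2h_\nu^{2\alpha(1-\delta)+1}\le h_\nu^{2+5\delta}$. This is where $\alpha>1/2$ is used. So this martingale stays below $h_\nu^{1+\delta}$, except with probability $2d\exp(-h_\nu^{-3\delta}/2d)$. When it does,
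$$|Z-Z'|\le\tfrac12h_\nu^{1-\delta}+2Ah_\nu+h_\nu^{1+\delta}<h_\nu^{1-\delta},$$
and no stopping occurs.

(c) Use Lemma 1.1 with $\lambda=2\kappa(h^{-2})$, so that $\lambda\tau=4cn$, and with $a=\frac18\log R=2^{-j-3}n\log2$. If $c$ is small, then $a\ge4\lambda\tau$ and (c) fails with probability at most $4\cdot2^{-(6d+7)n}$.

These bounds are summable over the triples, over $\nu\ge n$ and over $k$. ∎

From now on $k\ge k_0$, and we discard countably many null sets. For $X\in\mathcal X$ and a $\nu$-time $s$ with $X_s\in B_R$, let $Z^{\nu,s}\in\mathcal L_\nu$ start at time $s$ from a lattice point nearest to $X_s$. Put $\Theta=1/(2^\delta-1)\ge1$.

**Lemma 2.3.** *Assume (H). Let $\nu\ge n$, let $s$ be a $\nu$-time and let $s\le t\le(s+h_\nu)\wedge T$. If $X\in\mathcal X$ stays in $B_R$ on $[s,t]$, then $Z=Z^{\nu,s}$ satisfies*
$$|M^X_{s,t}-M^Z_{s,t}|\le\Theta h_\nu^{1+\delta},\qquad|X_t-Z_t|\le3h_\nu^{1-\delta/2}.\tag{2.3}$$

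**Proof.** The second inequality follows from the first, because the starting points differ by at most $\sqrt d\,h_\nu^2$ and the drifts contribute at most $2Ah_\nu$.

Fix $X$ and $k$. The proof of Lemma 2.2(b) applies to $X$ and any element of $\mathcal L_\nu$, if we also stop when $X$ leaves $B_R$. By the Borel–Cantelli lemma, the first inequality holds for all $\nu$ beyond a random index depending on $X$. We descend from that index by induction.

Suppose that the inequality holds at level $\nu+1$. Put $g=h_{\nu+1}$ and $s'=s+g$. At time $s$, the solutions $Z$ and $Z^{\nu+1,s}$ are within $\frac12g^{1-\delta}$ of each other, and both belong to $\mathcal L_{\nu+1}$. The induction hypothesis and (b) give
$$|M^X_{s,u}-M^Z_{s,u}|\le(\Theta+1)g^{1+\delta}\qquad\text{for }s\le u\le s'\wedge t.$$
If $t>s'$, it follows that
$$|Z^{\nu+1,s'}_{s'}-Z_{s'}|\le2\sqrt d\,h_\nu^2+2Ag+(\Theta+1)g^{1+\delta}\le\tfrac12g^{1-\delta}.$$
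The same argument therefore applies on $[s',t]$. The total is at most $2(\Theta+1)g^{1+\delta}=\Theta h_\nu^{1+\delta}$. ∎

**Lemma 2.4.** *Suppose that $X\in\mathcal X$ stays in $B_R$ on $[s,t]\subset[0,T]$.*

*(i) If $t-s\le h$, then $|X_t-X_s|\le h^{\delta/2}$.*

*(ii) If $s$ is an $n$-time and $t-s\le\tau$, then $|X_t-Z^{n,s}_t|\le h^{\delta/2}$.*

**Proof.** Assume first (H). By (2.3) and (a), $X$ changes by at most $2h_\nu^{1/4}$ over any dyadic subinterval of $[s,t]$ of length $h_\nu\le h$. In case (i), the interval $]s,t[$ is a union of such intervals, at most two of each length. Hence $|X_t-X_s|\le4\sum_{\nu\ge n}h_\nu^{1/4}\le h^{\delta/2}$.

For (ii), let $s_i=s+ih\le t$ and $Z^i=Z^{n,s_i}$. On $[s_i,s_{i+1}\wedge t]$, (2.3) and (0.2) give $|\bar b(X)-\bar b(Z^i)|\le4n^2h^{1-\delta/2}$. So on this interval
$$|X-Z^i|\le\sqrt d\,h^2+4n^2h^{2-\delta/2}+\Theta h^{1+\delta}\le2\Theta h^{1+\delta}.$$
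Thus $Z^i$ and $Z^{i+1}$ are within $3\Theta h^{1+\delta}$ at time $s_{i+1}$. By (c), they are within $4\Theta R^{1/8}h^{1+\delta}$ at time $t$. Summing at most $1/h$ such terms, we get
$$|X_t-Z^0_t|\le4\Theta R^{1/8}h^\delta+2\Theta h^{1+\delta}\le h^{\delta/2}.$$

Now let $d=1$. By pathwise uniqueness, solutions of the truncated equation do not cross. So after a $\nu$-time, and while it stays in $B_R$, $X$ lies between the two elements of $\mathcal L_\nu$ started from the adjacent lattice points. Then (a) gives the bound $2h_\nu^{1/4}$ on dyadic intervals, hence (i), and (c) gives (ii). ∎

**Proof of Theorem 2.1.**

**Step 1.** Let $k\ge k_0$ be good. We show that if $t-s\le\tau$ and $N_u\le R$ on $[s,t]$, then
$$R^{-1/2}<N_t/N_s<R^{1/2}.\tag{2.4}$$

If $N(x,y)\le R$, moving $x$ and $y$ by at most $h^{\delta/2}\le1/4R$ changes $N(x,y)$ by a factor at most $2$. Let $s'$ be the first $n$-time in $[s,t]$, or $s'=t$ if there is none. By Lemma 2.4(i), $N_{s'}$ is within a factor $2$ of $N_s$.

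If $s'<t$, let $Z,Z'\in\mathcal L_n$ be the approximations of $X,Y$ started at $s'$. By Lemma 2.4(ii), at the times $s'$ and $t$ the quantity $N(Z,Z')$ is within a factor $2$ of $N(X,Y)$. In particular $|Z-Z'|\ge h^2$ at these times. So at these times the ratio of $N(Z,Z')$ to
$$\max\{[Z]_1,\ [Z']_1,\ [Z-Z']_{h^2}^{-1}\}$$
lies between $1/\sqrt2$ and $2$. By (c), this maximum changes by a factor at most $R^{1/8}$. Altogether $N_t$ and $N_s$ differ by a factor at most $24R^{1/8}$, which proves (2.4).

Since $\sqrt R=R_{k-j-1}$, it follows that $N$ needs a time at least $c\,\ell_{k+1}$ to cross $[R_{k-j-1},R_{k-j}]$, in either direction.

**Step 2.** Let $s,t\in[0,T]$ be arbitrary, and let $I$ be the closed interval with endpoints $N_s,N_t$. By (1.1), $|\Psi(N_t)-\Psi(N_s)|\le\sum\ell_i$, where the sum runs over those $i$ for which $[R_i,R_{i+1}]$ meets the interior of $I$.

The first $j+3$ of these indices contribute at most $j+3$. For each other index $i=k+1$, the interval $[R_{k-j-1},R_{k-j}]$ is contained in $I$. These intervals are crossed during time intervals with disjoint interiors. By Step 1, the good $k\ge k_0$ contribute at most $|t-s|/c$. By (2.2), the indices $k$ that are not good contribute at most $4$. The indices $k<k_0$ contribute at most $k_0$, and there are none if $\min I>R_{k_0}$. ∎

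## 3. Construction of the flow

**Theorem 3.1.** *Assume (O), and assume that $d=1$ or that (H) holds. The solutions of (0.1) have a version $X_t(x)$ with the following properties, almost surely.*

*(i) Every $X_t$ is a homeomorphism of $\mathbb R^d$, and $X_{s,t}(x)=X_t(X_s^{-1}(x))$ is continuous in $(s,t,x)$.*

*(ii) For every $T$ there is a random $\bar N<\infty$ such that, for $s,t\le T$ and $\bar N\le N(x,y)<\infty$,*
$$\big|\Psi\big(N(X_{s,t}(x),X_{s,t}(y))\big)-\Psi\big(N(x,y)\big)\big|\le C(1+|t-s|),$$
*with $C=C(d,\alpha,p)$.*

*Moreover, for each $(s,x)$, the process $(X_{s,t}(x))_{t\ge s}$ is the solution started from $x$ at time $s$.*

**Lemma 3.2.** *Suppose that $X_t(x)$ is continuous in $(t,x)$ and solves (0.1) for each $x\in\mathbb Q^d$. If $S$ is a finite stopping time and $\xi$ is $\mathcal F_S$-measurable, then $X_t(\xi)$ solves the equation for $t\ge S$.*

**Proof.** This is clear if $\xi$ takes values in $\mathbb Q^d$. In general, approximate $\xi$ by such variables. The paths converge locally uniformly. As the coefficients are continuous, both integrals in the equation converge in probability. ∎

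**Proof of Theorem 3.1.** Apply Theorem 2.1 to the solutions with rational initial values. It gives a finite random variable $\Xi$ such that, for rational $x\ne y$ and $t\le T$,
$$\big|\Psi\big(N(X_t(x),X_t(y))\big)-\Psi\big(N(x,y)\big)\big|\le\Xi.\tag{3.1}$$
Recall that $\Psi$ is an increasing homeomorphism from $[2,\infty[$ onto $[0,\infty[$.

**Step 1: continuity.** Let $u$ be the first basis vector. Taking $y=x+u$ in (3.1) shows that $X_t(x)$ is bounded for $t\le T$ and $x$ in a bounded set. If $x,y$ stay in a bounded set and $|x-y|\to0$, then $N(X_t(x),X_t(y))\to\infty$ uniformly. Since the images are bounded, $|X_t(x)-X_t(y)|\to0$ uniformly. So $X$ extends continuously to $[0,T]\times\mathbb R^d$, for every $T$. By Lemma 3.2, the extension is a version of the solution. Inequalities (2.1) and (3.1) extend to all $x\ne y$, and in particular every $X_t$ is injective.

**Step 2: surjectivity.** As $|x|\to\infty$, both $N(X_t(x),X_t(0))$ and $N(X_t(x),X_t(u))$ tend to infinity, uniformly in $t\le T$. The points $X_t(0)$ and $X_t(u)$ remain bounded and separated, so $X_t(x)$ cannot approach both. Hence $|X_t(x)|\to\infty$ uniformly. The image of $X_t$ is therefore closed. It is open by invariance of domain, so it equals $\mathbb R^d$.

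The map $(t,x)\mapsto(t,X_t(x))$ is thus a proper continuous bijection of $[0,T]\times\mathbb R^d$, and its inverse is continuous. This proves (i). The last assertion of the theorem is Lemma 3.2 with $\xi=X_s^{-1}(x)$.

**Step 3: the modulus.** Apply (2.1) to the initial values $X_s^{-1}(x)$ and $X_s^{-1}(y)$. If $\Psi(N(x,y))>\Psi(R_{k_0})+C(1+T)+k_0$, then (2.1) itself shows that its indicator vanishes. This gives (ii). ∎

**Remark 3.3.** Take $r(s)=\log\frac1s\log\log\frac1s$ in (FZ), the case left open in [FZ]. By (ii) there is a deterministic $\gamma=\gamma(T)\in\,]0,1[$ such that, for $s,t\le T$ and for $x,y$ close enough in a bounded set,
$$\exp\Big(-\big(\log\tfrac1{|x-y|}\big)^{1/\gamma}\Big)\le|X_{s,t}(x)-X_{s,t}(y)|\le\exp\Big(-\big(\log\tfrac1{|x-y|}\big)^{\gamma}\Big).$$
The ordinary equations $\dot x=\pm x\,r(|x|)$ near $0$ show that only the value of $\gamma$ can be improved.

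## 4. Optimality of the hypotheses

The need for a divergent integral comes from a classical one-dimensional phenomenon.

**Proposition 4.1.** *Let $\kappa\ge\log_2$ be nondecreasing, with $\int_2^\infty dR/(R\kappa(R))<\infty$. For all $d,m\ge1$ there is a compactly supported $\sigma$, Hölder of every order less than $1$ and satisfying (0.2), such that for $b=0$ the solutions are pathwise unique but do not form an injective flow.*

**Proof.** Put $\kappa_1=\kappa\wedge(\log_2)^2$ and $\varphi(s)=\inf_{R\ge2}\sqrt{\kappa_1(R)}\,(s+1/R)$. The function $\varphi$ is concave and increasing, and $\varphi(0)=0$. For $s\le1/4$,
$$\min\{s^2\kappa_1(s^{-1/2}),\,s\}\le\varphi(s)^2\le4s^2(\log_2s)^2.$$
Hence $\int_0^1s\,\varphi(s)^{-2}ds<\infty$.

Let the only nonzero entry of $\sigma$ be $\sigma_{11}(x)=\varphi((1-|x-u|)^+)$, where $u$ is the first basis vector. Subadditivity of $\varphi$ gives (0.2) and the Hölder property. Only the first coordinate moves, and a scalar equation with a $\frac12$-Hölder diffusion coefficient has pathwise unique solutions [IW, Ch. IV]. The solution started at $u$ leaves the segment $]0,2u[$ in mean time $2\int_0^1s\,\varphi(s)^{-2}ds<\infty$. It then meets one of the constant solutions $0$ and $2u$. ∎

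The next two theorems concern (H).

**Theorem 4.2.** *Let $d\ge2$ and $m\ge4$, and let $\omega$ be continuous, concave and increasing on $\mathbb R_+$, with $\omega(0)=0$. Consider the equations (0.1) whose coefficients have compact support and satisfy (O) and $\|\sigma(x)-\sigma(y)\|\le\omega(|x-y|)$. The following are equivalent.*

*(i) All these equations have a version continuous in $(t,x)$.*

*(ii) All these equations generate a flow of homeomorphisms.*

*(iii) $\omega(s)=O(s^\alpha)$ as $s\to0$, for some $\alpha>1/2$.*

**Theorem 4.3.** *Let $d\ge2$ and $m\ge4$. There are a compactly supported $\sigma$ and a continuous, concave, increasing $\rho$ such that*
$$\|\sigma(x)-\sigma(y)\|^2\le|x-y|\,\rho(|x-y|),\qquad\rho(0)=0,\qquad\int_0^1\frac{ds}{\rho(s)}=\infty,$$
*and such that $dX=\sigma(X)\,dW$ has no version continuous in $(t,x)$.*

The displayed condition is that of [WY]. It implies (O), with $\kappa(R)=R\rho(1/R)\vee\log_2R$.

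We give the constructions for $d=2$ and $m=4$. Additional coordinates are left at rest, and the cut-off functions are then taken with compact support in these coordinates too.

Write $z=(x,y)$ and $W=(U,V)$, with $U,V$ planar Brownian motions. Let $\mathbf e(s)=(\cos s,\sin s)$. For $0<\varepsilon\le h\le1$ put
$$w=\varepsilon/h,\qquad a=\varepsilon/\sqrt h=\sqrt{w\varepsilon}.$$
Given bounded Lipschitz functions $g:\mathbb R\to\mathbb R^2$ and $f:\mathbb R\to\mathbb R$, consider
$$dx=\langle g(y)+a\,\mathbf e(y/\varepsilon),dU\rangle,\qquad dy=f(y)\,dt+a\langle\mathbf e(x/\varepsilon),dV\rangle.\tag{4.1}$$
The noise of amplitude $a$ hardly moves a given point. We shall see that it lets exceptional points travel vertically at a speed of order $w$.

**Lemma 4.4.** *There are absolute constants $c_0,c_1\in\,]0,1]$ and $C_0$ with the following property. If $h(\mathrm{Lip}(g)^2+\mathrm{Lip}(f))\le c_1$, then two solutions $z,z'$ of (4.1) with $|z_0'-z_0|=\varepsilon$ satisfy*
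$$E(y'_h-y_h)^+\ge c_0\varepsilon,\qquad E(y'_h-y_h)^-\ge c_0\varepsilon,\qquad E\sup_{t\le h}|z'_t-z_t|^2\le C_0^2\varepsilon^2.$$

**Proof.** Let $\Delta_t=(z'_{ht}-z_{ht})/\varepsilon$. Rotate $dU$ by the angle $-y/\varepsilon$ and $dV$ by the angle $-x/\varepsilon$, and rescale time. By Lévy's theorem this gives independent planar Brownian motions $\tilde U,\tilde V$, and
$$d\Delta^1=\langle\mathbf e(\Delta^2)-\mathbf e(0)+\zeta,\,d\tilde U\rangle,\qquad d\Delta^2=\zeta'dt+\langle\mathbf e(\Delta^1)-\mathbf e(0),\,d\tilde V\rangle,$$
where $|\zeta|,|\zeta'|\le\sqrt{c_1}|\Delta|$. Gronwall's lemma gives the second moment bound. It also gives $E|\Delta_1-\bar\Delta_1|^2\le Cc_1$, where $\bar\Delta$ solves the same system with $\zeta=0$ and $\zeta'=0$.

The vector fields driving $\bar\Delta$ are smooth bounded shears, so its Itô and Stratonovich forms coincide. By the Stroock–Varadhan support theorem [IW, Ch. VI], the support of its law contains every trajectory obtained by replacing the noise with a piecewise constant control. Two of the fields are $\sin(\Delta^2)\partial_1$ and $\sin(\Delta^1)\partial_2$. Starting from the unit circle, the first one can be used, if necessary, to make $\sin\Delta^1\ne0$. The second one then brings $\Delta^2$ to any value.

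Hence $E(\bar\Delta^2_1)^\pm>0$. These expectations are continuous in the starting point, so they have a positive lower bound on the circle. It remains to take $c_1$ small. ∎

Assume the hypothesis of Lemma 4.4, and let $T=qh\le1$ with $q$ an integer. Suppose that $|f|\le c_0w/2$, and let $\gamma:[0,T]\to\mathbb R$ have Lipschitz constant at most $c_0w/2$. The *switching process* following $\gamma$ starts from a point $z_0$ with $y_0=\gamma_0$, and is defined step by step:

- At time $lh$, choose an $\mathcal F_{lh}$-measurable *companion* $z'_{lh}$ at distance $\varepsilon$ from $z_{lh}$.
- Let both points move by (4.1) for a time $h$.
- Define $z_{(l+1)h}$ as the higher of the two endpoints if $y_{lh}\le\gamma_{lh}$, and as the lower one otherwise.

**Lemma 4.5.** *There is an absolute constant $C$ such that, for every choice of companions and every $\lambda>0$,*
$$P\Big(\sup_{t\le T}|y_t-\gamma_t|\vee|y'_t-\gamma_t|>\lambda\Big)\le\frac{C\varepsilon}{\lambda^2},$$
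$$P\Big(\Big|x_T-x_0-\int_0^T\langle g(y_t)+a\,\mathbf e(y_t/\varepsilon),dU_t\rangle\Big|>C_0w+\lambda\Big)\le\frac{C\varepsilon}{\lambda^2}.$$

**Proof.** Let $u_l=y_{lh}-\gamma_{lh}$. Let $\vartheta_l$ be the supremum of $|y_t-\gamma_t-u_l|+|z'_t-z_t|$ during the step starting at $lh$. Then $|u_{l+1}-u_l|\le\vartheta_l$. Since $a^2h=\varepsilon^2$ and $wh=\varepsilon$, Lemma 4.4 gives
$$E[\vartheta_l^2\mid\mathcal F_{lh}]\le C\varepsilon^2,\qquad E[u_l(u_{l+1}-u_l)\mid\mathcal F_{lh}]\le|u_l|(c_0wh-c_0\varepsilon)=0.$$
So $u_l^2+C\varepsilon^2(q-l)$ is a nonnegative supermartingale. Also $q\varepsilon^2\le\varepsilon$. The maximal inequality for this supermartingale and Chebyshev's inequality for the $\vartheta_l$ give the first bound.

The difference in the second bound is the sum of the $q$ jumps of $x$. Their absolute values have conditional means at most $C_0\varepsilon$ and conditional variances at most $C_0^2\varepsilon^2$. Since $q\varepsilon\le w$, Chebyshev's inequality applies again. ∎

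Both theorems are proved by contradiction, in the following way. Suppose that (0.1) satisfies (O), that its coefficients vanish at the origin, and that it has a continuous version. For $\eta>0$ put $K_t=X_t(\{0\}\times[0,\eta])$. This set is compact and connected, and it contains the origin. By continuity,
$$\sup_{t\le1}\operatorname{diam}K_t\to0\quad\text{almost surely as }\eta\to0.\tag{4.2}$$
A solution started at a stopping time $S$ from a point of $K_S$ remains in $K_t$. This follows from uniqueness and Lemma 3.2, applied to the lowest preimage of that point.

Whenever possible, we take as companion the first point of $K_{lh}$ on the circle of radius $\varepsilon$ around $z_{lh}$, counting counterclockwise from the horizontal. Otherwise we take $z_{lh}+(\varepsilon,0)$. By connectedness, the first choice is possible if $z_{lh}\in K_{lh}$ and $|z_{lh}|\ge\varepsilon$. This gives the following principle.

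**(P)** *Suppose that (0.1) and (4.1) have the same coefficients on $]-1,1[\times I$, where $I\subset\,]\varepsilon,1[$ is an open interval, and that the switching process starts in $K$. On the event that $y_t,y'_t$ stay in a compact subset of $I$ and $K_t\subset\,]-1,1[^2$ throughout, we have $z_t\in K_t$ throughout.*

Indeed, by induction, both points of a step start in $K$. They follow (0.1), and so remain in $K_t$, until they leave $]-1,1[\times I$. On the event considered they cannot leave this set.

**Proof of Theorem 4.2.** Theorem 3.1 shows that (iii) implies (ii), and (ii) implies (i). Suppose that (iii) fails.

**Step 1: the coefficients.** For $n\ge1$ put $\theta_n=2^{-n-3}$. We shall choose numbers $\varepsilon_n$, and we set
$$w_n=\varepsilon_n^{\theta_n},\quad a_n=\sqrt{w_n\varepsilon_n},\quad y_n^-=\varepsilon_n^{1/4},\quad y_n^+=w_n^2,\quad L_n=\log(1/\varepsilon_{n+1}).$$
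Since (iii) fails, there are arbitrarily small $\varepsilon_n$ with $a_n\le2^{-n-2}\omega(\varepsilon_n)$. Choose such numbers successively, so small that $L_n\ge1/\varepsilon_n$ and that the elementary inequalities used below hold. In particular $L_n\ge2L_{n-1}$, and the intervals $[y_n^-/4,4y_n^+]$ are disjoint.

Let $\chi_n$, with values in $[0,1]$, be smooth, supported in the $n$-th of these intervals, equal to $1$ on $I_n=\,]y_n^-/2,2y_n^+[$, and such that $|\chi_n'|\le1/\varepsilon_n$. Let $\Sigma_n$ be the diffusion matrix of (4.1) with parameters $\varepsilon_n,a_n$ and $g=0$. Define
$$\sigma^0(z)=\sum_n\chi_n(y)\Sigma_n(z),\qquad b^0(z)=(0,f(y)),\qquad f(y)=\sum_n\min\{L_n(y\vee0),\ \varepsilon_n^{1/8}\}.$$
Let $\sigma,b$ be $\sigma^0,b^0$ multiplied by a fixed smooth cut-off function equal to $1$ on $[-1,1]^2$.

The increments of the $n$-th term of $\sigma$ at distance $s$ are at most $4a_n\min(1,s/\varepsilon_n)$. By concavity of $\omega$, this is at most $2^{-n}\omega(s)$. So $\sigma$ has modulus $\omega$.

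Let $R\le\varepsilon_{n+1}^{-1/8}$. The terms of index at most $n$ have total Lipschitz constant at most $C\sqrt{L_n}$ for $\sigma$ and at most $CL_n$ for $b$. The sum of the other terms is bounded by $C/R$. So (0.2) holds with $\kappa(R)=CL_n$, where $n$ is the least index with $R\le\varepsilon_{n+1}^{-1/8}$. Each $n\ge2$ contributes $(L_n-L_{n-1})/(8CL_n)\ge1/(16C)$ to the integral in (O). Hence (O) holds, for $(\sigma,b)$ and likewise for $(\sigma^0,b^0)$.

**Step 2: from height $y_{n+1}^+$ to height $y_n^-$.** Run the equation with coefficients $(\sigma^0,b^0)$ from a height in $[y_{n+1}^+,y_n^-]$, until it reaches $y_n^-$. The bracket of $y$ grows at rate at most $y^4$, because $a_i\le(y_i^-/4)^2$ for all $i$. Itô's formula for $\log y$ shows that $y$ stays positive. Let
$$F(y)=L_n^{-1}\log y+\varepsilon_n^{-1/8}y.$$
Then $F'f\ge1$ and $y^4F''\ge-1$ on $]0,y_n^-]$. So $F(y_t)-t/2$ is a local submartingale, and it is bounded above. The mean duration of this phase is therefore at most
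$$2\big(F(y_n^-)-F(y_{n+1}^+)\big)\le4\theta_{n+1}+2\varepsilon_n^{1/8}.$$

**Step 3: from height $y_n^-$ to height $y_n^+$.** On $I_n$, the terms of $f$ of index at least $n$ are constant. Hence, on $I_n$,
$$\mathrm{Lip}(f)\le2\log(1/\varepsilon_n),\qquad0\le f\le2\varepsilon_n^{1/8}+4w_n^2\log(1/\varepsilon_n)\le c_0w_n/2.$$
Extend $f|_{I_n}$ by constants. Lemmas 4.4 and 4.5 then apply with $h=\varepsilon_n/w_n$.

Run the switching process following $\gamma_t=y_n^-+c_0w_nt/2$, up to the first multiple of $h$ at which $\gamma\ge\frac32y_n^+$. This takes a time at most $4w_n/c_0$. Use Lemma 4.5 with $\lambda=y_n^-/4$. Except with probability $C\varepsilon_n^{1/2}$, both ordinates stay in a compact subset of $I_n$ and the final height is at least $y_n^+$.

**Step 4: conclusion.** The mean durations and the failure probabilities above are summable in $n$. Fix $n_0$ so that each of the two sums over $n\ge n_0$ is at most $1/4$.

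Suppose that there is a continuous version. Take $\eta=y_n^+$ with $n>n_0$. Start from $(0,\eta)$ and alternate Steps 2 and 3 for the indices $n-1,\dots,n_0$, stopping at the first failure. With probability at least $1/2$, the process reaches height $y_{n_0}^+$ by time $1$ without failure. On this event, by (P), either $K_t$ leaves $]-1,1[^2$ before time $1$ or it contains the final point. In both cases $\sup_{t\le1}\operatorname{diam}K_t\ge y_{n_0}^+$. Letting $n\to\infty$ contradicts (4.2). ∎

Theorem 4.3 requires one more lemma. Its proof adds tent functions on many scales, as in the lower bounds for matching problems [AKT].

**Lemma 4.6.** *Let $v,\beta>0$. There are a Lipschitz function $g:\mathbb R\to\mathbb R^2$ with $|g|\le\beta$ and $|g(y)-g(y')|\le\beta|y-y'|^{1/2}$, and a finite set $\Gamma$ of $v$-Lipschitz functions on $[0,1]$ vanishing at $0$, such that*
$$P\Big(\max_{\gamma\in\Gamma}\int_0^1\langle g(\gamma_t),dU_t\rangle\ge3\Big)\ge\frac34.$$

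**Proof.** Fix an integer $J$. Start from $g_0=0$, $\Gamma_0=\{0\}$ and $\varepsilon_0=1$, and write $G_i(\gamma)=\int_0^1\langle g_i(\gamma),dU\rangle$.

At stage $i\le J$, divide $[0,1]$ into $q$ equal intervals. Let $\psi_l$ be the tent function on the $l$-th interval with slopes $\pm v/J$. Its height is $\varepsilon_i=v/(2Jq)$, and we take $q$ so large that $\varepsilon_i\le\varepsilon_{i-1}/4$. Put
$$g_i=g_{i-1}+\sqrt{\varepsilon_i}\,\mathbf e(\cdot/\varepsilon_i),\qquad\Gamma_i=\Big\{\gamma+\sum_{l\in S}\psi_l:\ \gamma\in\Gamma_{i-1},\ S\subset\{1,\dots,q\}\Big\}.$$
For $\gamma\in\Gamma_{i-1}$, the variables $\xi_l=G_i(\gamma+\psi_l)-G_i(\gamma)$ are independent centred Gaussians, and
$$\max_SG_i\Big(\gamma+\sum_{l\in S}\psi_l\Big)=G_i(\gamma)+\sum_l\xi_l^+.$$

For large $q$ and $0\le s\le\varepsilon_i$, the increment $|g_i(y+s)-g_i(y)|$ is within a factor $2$ of $s/\sqrt{\varepsilon_i}$. So $\operatorname{Var}\xi_l$ is within a factor $4$ of $v/(6Jq^2)$. Hence $\sum_l\xi_l^+$ has mean at least $\frac1{13}\sqrt{v/J}$ and variance $O(1/q)$. Moreover, $G_i(\gamma)-G_{i-1}(\gamma)$ has variance $\varepsilon_i$. Since $\Gamma_{i-1}$ is finite, we can take $q$ so large that
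$$\max_{\Gamma_i}G_i\ge\max_{\Gamma_{i-1}}G_{i-1}+\tfrac1{14}\sqrt{v/J}$$
with probability at least $1-1/(4J)$.

Thus $\max_{\Gamma_J}G_J\ge\sqrt{vJ}/14$ with probability at least $3/4$. Also $|g_J|\le1$, and the increments of $g_J$ at distance $s$ are at most $\sum_i\min(2\sqrt{\varepsilon_i},\,s/\sqrt{\varepsilon_i})\le6\sqrt s$. Take $g=\beta g_J/6$ and $\Gamma=\Gamma_J$, with $J$ large. ∎

**Proof of Theorem 4.3.**

**Step 1: one strip.** Let $I_n$ be the open middle half of $]2^{-n-1},2^{-n}[$, and let $\eta_n$ be its midpoint. Let $\chi_n$ be smooth, compactly supported in $]-2,2[\times]2^{-n-1},2^{-n}[$, and equal to $1$ on $[-1,1]\times I_n$. Suppose that $\beta_n>0$ is given.

Take small numbers $w$ and $\beta$, with $C_0w\le1$ and $w\le|I_n|/4$. Let $g,\Gamma$ be given by Lemma 4.6 with $v=c_0w/2$, translated so that the paths start at $\eta_n$. Let $\Sigma$ be the diffusion matrix of (4.1) with $h=1/q$ and $\varepsilon=wh$, and take $f=0$. Both the supremum and the $\frac12$-Hölder constant of $\Sigma$ are at most $\beta+2\sqrt w$. So for $w,\beta$ small enough, independently of $q$, the matrix $\sigma_n=\chi_n\Sigma$ satisfies
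$$\|\sigma_n(z)-\sigma_n(z')\|\le\beta_n|z-z'|^{1/2}.$$

For each $\gamma\in\Gamma$, run the switching process following $\gamma$ from $(0,\eta_n)$ up to time $1$, and let $q\to\infty$. By Lemma 4.5, the ordinates converge uniformly to $\gamma$ in probability, and
$$x_1\ge\int_0^1\langle g(\gamma),dU\rangle-1-o(1)\quad\text{in probability}.$$
Both statements are uniform in the choice of companions. Since $\Gamma$ is finite, we can fix $q$ so that the following event has probability at least $1/2$, whatever the companions: all these processes and their companions keep their ordinates in a compact subset of $I_n$, and one of the processes ends with $x_1>1$.

**Step 2: all the strips.** Let $\Lambda_n$ be a Lipschitz constant of $\sigma_n$, and put
$$\sigma=\sum_n\sigma_n,\qquad\rho(s)=s+2\sum_n\min(\Lambda_n^2s,\beta_n^2).$$
The supports are disjoint, so at most two terms contribute to $\sigma(z)-\sigma(z')$. Hence $\|\sigma(z)-\sigma(z')\|^2\le|z-z'|\,\rho(|z-z'|)$.

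We choose $\beta_{n+1}\le\beta_n/2$ after $\sigma_n$ has been constructed. Then $\rho$ is continuous, concave and increasing, $\rho(0)=0$, and
$$\rho(s)\le\Big(1+2\sum_{i\le n}\Lambda_i^2\Big)s+4\beta_{n+1}^2.$$
Taking $\beta_{n+1}$ small enough ensures that $\int_0^1ds/\rho(s)\ge n$. So the integral diverges.

Suppose that there is a continuous version, and take $\eta=\eta_n$. By Step 1 and (P), the set $K_t$ leaves $]-1,1[^2$ by time $1$ with probability at least $1/2$. Since $\eta_n\to0$, this contradicts (4.2). ∎
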